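\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\bf E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\operatorname{wt}}

\title{Local statistics of dimers directly from maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kenyon's determinant formula for the probability
of a local configuration under the measure of maximal entropy on domino
tilings of the plane. The proof applies to an arbitrary measure of maximal
entropy, so uniqueness of that measure is a consequence and not an
ingredient. It needs no tori or spanning trees, no convergence of inverse
matrices, and no evaluation of the entropy.

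The same argument gives the formula, and uniqueness, for lozenge tilings.
\end{abstract}

\maketitle

\section{Introduction}

Label the unit squares of the plane by $\Z^2$, and color $(x,y)$ black or
white according as $x+y$ is even or odd. Two squares with a common side form
a {\bf domino}. Translations act on the compact space of domino tilings of
the plane, and we are interested in the invariant probability measures of
maximal entropy. For a finite set $E$ of disjoint dominos, the
{\bf cylinder set} $U_E$ consists of the tilings which contain $E$.

Burton and Pemantle \cite{BP} showed that there is only one measure of
maximal entropy. Building on this, Kenyon \cite{Ken} expressed its value on
every cylinder set through the {\bf coupling function}
\begin{equation}\label{P}
P(x,y)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
\frac{e^{i(x\theta+y\phi)}}{2\cos\theta+2i\cos\phi}\,d\theta\,d\phi .
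\end{equation}
We prove the two results together.

\begin{thm}\label{main}
Let $\mu$ be any measure of maximal entropy on domino tilings of the plane.
If $E$ consists of $k$ disjoint dominos, with black squares $b_1,\dots,b_k$
and white squares $w_1,\dots,w_k$, then
$$\mu(U_E)=\left|\det\bigl(P(b_j-w_l)\bigr)_{j,l=1}^k\right|.$$
In particular $\mu$ is unique.
\end{thm}

The proof in \cite{Ken}, extended to other weights and graphs in
\cite{CKP,KOS}, obtains $\mu$ as a limit. The tilings of a torus are counted
by a signed sum of four determinants. The four matrices are diagonalized,
and their inverses are shown to converge by estimating Riemann sums near the
poles of (\ref{P}). The entropy of the limit is then computed, and the
uniqueness theorem identifies the limit with $\mu$. One can replace the torus
by a rectangle, as in the early calculations of Fisher and Stephenson
\cite{FS}, or by a region whose tilings encode spanning trees
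\cite{BP,Ken2}. Convergence must still be proved, and the limit must still be
identified by a separate uniqueness theorem. That theorem rests on the theory
of uniform spanning trees in \cite{BP}, and on cluster swapping in
Sheffield's more general work \cite{Sh}.

We start from $\mu$ itself. Place many distant copies of $E$ in a large
square and change the weights of their dominos slightly. Since $P$ inverts
the Kasteleyn matrix of the plane, the weighted number of tilings is
{\it at most} the unweighted number times one $k\times k$ determinant for
each copy, up to a small error. Jensen's inequality turns this upper bound
into the statement that a certain relative entropy is at most zero. It is
therefore zero, and this is the theorem. Apart from linear algebra, the only
general result we use is the variational principle for entropy. The only
analytic fact we need about (\ref{P}) is that its integrand is integrable.

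Several ingredients are borrowed. The sign rule goes back to Kasteleyn
\cite{Kast}. Testing a measure of maximal entropy against local changes in
many separated windows is a classical idea of statistical mechanics
\cite{LR,Ruelle}. Finite-rank perturbations of the Kasteleyn matrix are used
in \cite{FS,Dub}. Closest to our Lemma \ref{minor} is an argument of Laslier
and Lubetzky \cite{LL}, who control large minors of the inverse Kasteleyn
operator by making a favorable choice of boundary vertices. There the
determinantal measure is already given, and the aim is to show that certain
patterns are rare. We do not know of an earlier derivation of the formula, or
of uniqueness, by the present route.

Section \ref{bkgd} collects the background and section \ref{cyls} proves
Theorem \ref{main}. The last two sections are complements. Section \ref{lozs}
treats lozenges, and section \ref{values} checks that, up to a factor $i$,
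the values of $P$ lie in $\Q\oplus\frac1\pi\Q$.

\section{Background}\label{bkgd}

\subsection{Entropy}
We regard squares as the vertices of the graph $\Z^2$, dominos as its edges,
and tilings as perfect matchings. A {\bf free tiling} of a region is a set of
disjoint dominos, each meeting the region, which together cover it. The
{\bf topological entropy} $H_{top}$ is the limit of $n^{-2}$ times the
logarithm of the number of free tilings of an $n\times n$ square. The
{\bf entropy} $H(\mu)$ of an invariant measure is the limit of $n^{-2}$ times
the Shannon entropy of the free tiling it induces on that square. The
variational principle, valid for every subshift of finite type
\cite[Chapter 3]{Ruelle}, says that the supremum of $H(\mu)$ is attained and
equals $H_{top}$.

Let $W$ be the set of white vertices of $\{1,\dots,n\}^2$ and $B$ the set of
their neighbors. A vertex of $B$ is {\bf interior} if all its neighbors are
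in $W$, that is, if it lies in $\{2,\dots,n-1\}^2$. A set $S\subset B$ is
{\bf admissible} if $|S|=|W|$ and $S$ contains all the interior vertices.
There are at most $2^{O(n)}$ admissible sets. A {\bf patch} is a perfect
matching of $W\cup S$ for some admissible $S$. Let $Z$ be the number of
patches.

In any tiling of the plane, the dominos which meet $W$ form a patch. Let
$p(M)$ be the $\mu$-probability of the patch $M$, and put
$H(p)=-\sum p(M)\log p(M)$. A patch determines a free tiling of
$\{2,\dots,n-1\}^2$, and each free tiling comes from at most $4^{O(n)}$
patches. Hence $\log Z\le H_{top}n^2+o(n^2)$ and $H(p)\ge H(\mu)n^2-o(n^2)$.
If $\mu$ has maximal entropy, then
\begin{equation}\label{deficit}
\log Z-H(p)\le o(n^2).
\end{equation}
This is the only place where maximality enters.

\subsection{The Kasteleyn matrix and its inverse}
For $w$ white and $b$ black, let $K(w,b)$ be $1$ if $wb$ is a horizontal
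edge, $i$ if it is a vertical edge, and $0$ otherwise. For $S\subset B$, let
$K_S$ be the submatrix with rows $W$ and columns $S$.

\begin{lemma}[Kasteleyn]\label{signs}
If $S$ is admissible, all nonzero terms in the expansion of $\det K_S$ are
equal. Thus, if the entries of $K_S$ are multiplied by positive edge weights,
the absolute value of the determinant is the total weight of the perfect
matchings of $W\cup S$.
\end{lemma}

\begin{proof}
It suffices to compare two matchings which differ along a single cycle, say
of length $2\ell$, enclosing $a$ faces and $r$ vertices. The signs of the two
permutations differ by $(-1)^{\ell-1}$. The products of entries differ by
$(-1)^a$, because the alternating product of $K$ around each face is $-1$.
By Pick's formula $a=r+\ell-1$, so the ratio of the two terms is $(-1)^r$.
Every vertex of the cycle is in $W$ or has two neighbors in $W$, so the cycle
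lies in $\{1,\dots,n\}^2$. The enclosed vertices therefore lie in
$\{2,\dots,n-1\}^2\subset W\cup S$. They are matched to each other, so $r$ is
even.
\end{proof}

For an integrable function $h$ on $[0,2\pi]^2$, let $\hat h(x,y)$ denote the
mean of $e^{i(x\theta+y\phi)}h(\theta,\phi)$. Then $P=\hat f$, where
$f=1/(2\cos\theta+2i\cos\phi)$; this function is integrable since
$|f|\le|\cos\theta\cos\phi|^{-1/2}$. In particular $P$ is bounded. Taking
Fourier coefficients in the identity $(2\cos\theta+2i\cos\phi)f=1$ gives
\begin{equation}\label{inverse}
\sum_bK(w,b)P(b-w')={\bf 1}_{w=w'},\qquad
\sum_wP(b'-w)K(w,b)={\bf 1}_{b=b'}.
\end{equation}
Since $f$ is even and $f(\theta,\phi+\pi)=\overline{f(\theta,\phi)}$, we also
have
\begin{equation}\label{real}
P(x,y)\in i^y\R .
\end{equation}
Let $P_S$ be the matrix $(P(b-w))_{b\in S,\,w\in W}$.

\begin{lemma}\label{minor}
There is an admissible set $S_0$ with $|\det P_{S_0}|\ge 1/Z$.
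\end{lemma}

\begin{proof}
By (\ref{inverse}) we have $K_BP_B=I$, so by the Cauchy--Binet formula
$$\sum_{S\subset B,\ |S|=|W|}\det K_S\,\det P_S=1.$$
If $S$ omits an interior vertex $b$, then $K(\cdot,b)$ is a nonzero vector
supported on $W$, and by (\ref{inverse}) it is in the kernel of $P_S$. So
only admissible sets contribute. For these, $\sum_S|\det K_S|=Z$ by
Lemma \ref{signs}.
\end{proof}

\subsection{A determinant inequality}
We write $\|Y\|$ for the operator norm of a matrix and $\|Y\|_1$ for its
trace norm, the sum of its singular values. The two agree in rank one. The
following is a case of a known inequality (see \cite{SS}).

\begin{lemma}\label{det}
If $Y_1,\dots,Y_r$ have rank at most one and $Y$ is arbitrary, then
$$|\det(I+Y+Y_1+\dots+Y_r)|\le e^{\|Y\|_1}\prod_{j=1}^r(1+\|Y_j\|).$$
\end{lemma}

\begin{proof}
The singular value decomposition writes $Y$ as a sum of rank one matrices
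whose norms add up to $\|Y\|_1$, so we may assume $Y=0$. Write
$Y_j=u_jv_j^*$. The determinant equals that of the $r\times r$ matrix
$I+(v_j^*u_l)$, which is the sum over $J\subset\{1,\dots,r\}$ of
$\det(v_j^*u_l)_{j,l\in J}$. By the inequalities of Cauchy--Schwarz and
Hadamard, this term has modulus at most $\prod_{j\in J}|u_j||v_j|$.
\end{proof}

\section{The measure of a cylinder set}\label{cyls}

\subsection{Two polynomials}
Fix a measure $\mu$ of maximal entropy and a set $E=\{e_1,\dots,e_k\}$ of
disjoint dominos, $k\geq1$, numbered so that $e_j=w_jb_j$. Let $G$ be the
$k\times k$ matrix with entries $G_{jl}=K(w_j,b_j)P(b_j-w_l)$. We will show
that $\mu(U_E)=\det G$, which gives the formula of Theorem \ref{main}.

For $s\in\R^k$ define
$$q(s)=\int\prod_{j:\,e_j\in T}(1+s_j)\,d\mu(T),\qquad
d(s)=\det\bigl(I+\diag(s)G\bigr).$$
Both polynomials have constant term $1$ and degree at most one in each
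variable. Their coefficients of $s_1\cdots s_k$ are $\mu(U_E)$ and $\det G$
respectively. By (\ref{real}), $G_{jl}\in i^{y_j-y_l}\R$, where $y_j$ is the
second coordinate of $w_j$. So $G$ is conjugate to a real matrix by a
diagonal one, and $d$ is real.

Fix $0<\delta<1$ with $\delta\|G\|\le\frac12$, and let
$\Gamma=\{-\delta,\delta\}^k$. On $[-\delta,\delta]^k$ the matrix
$I+\diag(s)G$ has an inverse of norm at most $2$, so $d>0$ there by
continuity. Both $q$ and $d$ have mean $1$ on $\Gamma$. Thus $2^{-k}q$ and
$2^{-k}d$ are positive probability distributions on $\Gamma$, and their
relative entropy
$$D=2^{-k}\sum_{s\in\Gamma}q(s)\log\frac{q(s)}{d(s)}$$
is strictly positive unless $q=d$ on $\Gamma$. Our goal is to show $D\le0$.

\subsection{Changing the weights}
Let $\eta>0$. Choose a trigonometric polynomial $g$ such that $h=f-g$
satisfies two conditions: $|h|$ has mean at most $\eta$, and $\hat h$
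vanishes at all the points $b_j-w_l$. (Approximate $f$ in $L^1$ to within
$\eta/(1+k^2)$, then correct at most $k^2$ coefficients.) Next choose an even
integer $L$ so large that the translates of $E$ by $L\Z^2$ are disjoint and
$\hat g(b-w)=0$ whenever $b$ and $w$ belong to different translates. For
vertices $b,w$ of these translates we then have
\begin{equation}\label{hhat}
\hat h(b-w)=\begin{cases}0&\text{if they belong to the same translate,}\\
P(b-w)&\text{otherwise.}\end{cases}
\end{equation}

Let $E_1,\dots,E_m$ be the translates contained in $\{3,\dots,n-2\}^2$, so
that $m\sim n^2/L^2$ as $n\to\infty$. Call their dominos and vertices
{\bf marked}. Given $\xi=(\xi_1,\dots,\xi_m)\in\Gamma^m$, assign weight
$1+\xi_{c,j}$ to the copy of $e_j$ in $E_c$, and weight $1$ to every unmarked
domino. Let $\wt_\xi(M)$ be the product of the weights in the patch $M$.

\begin{prop}\label{bound}
As $n\to\infty$, uniformly in $\xi\in\Gamma^m$,
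$$\sum_M\wt_\xi(M)\le Z\,e^{2\eta km+O(n\log n)}\prod_{c=1}^md(\xi_c).$$
\end{prop}

\begin{proof}
Let $K^\xi$ be $K$ with its entries multiplied by the weights. By Lemma
\ref{signs}, the left side is the sum of $|\det K^\xi_S|$ over at most
$2^{O(n)}$ admissible sets $S$. It is enough to bound one term. List both $S$
and the set $S_0$ of Lemma \ref{minor} with the interior vertices first, in
the same order, and form the product
$$N=K^\xi_SP_{S_0}.$$
This is a $W\times W$ matrix with uniformly bounded entries, and
$|\det K^\xi_S|\le Z|\det N|$.

Call $w\in W$ {\bf inner} if it lies in $\{3,\dots,n-2\}^2$ and {\bf outer}
otherwise. There are $O(n)$ outer vertices. The neighbors of an inner vertex
$w$ are all interior, so (\ref{inverse}) computes row $w$ of $N$. If $w$ is
unmarked, it is a row of the identity matrix. If $w$ belongs to a marked
domino $wb$ of weight $1+t$, then
$$N(w,w')={\bf 1}_{w=w'}+tK(w,b)P(b-w').$$
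Delete the rows and columns of the unmarked inner vertices, which does not
change the determinant. By (\ref{hhat}), what remains is a sum $F+Y+Y'$ of
the following form.

\begin{itemize}
\item $F$ is block diagonal. It is $I+\diag(\xi_c)G$ on the white vertices of
$E_c$, and the identity on the outer vertices. So $\det F=\prod_cd(\xi_c)$
and $\|F^{-1}\|\le2$.
\item $Y(w,w')=tK(w,b)\hat h(b-w')$ when $w$ and $w'$ are marked, and $Y$ is
zero elsewhere. Its marked block is the mean over $\alpha=(\theta,\phi)$ of
$h(\alpha)$ times the matrix with entries
$tK(w,b)e^{ib\cdot\alpha}e^{-iw'\cdot\alpha}$. The latter is a $km\times km$
matrix of rank one with entries of modulus $\delta<1$. So
$\|Y\|_1\le\eta km$.
\item $Y'$ has bounded entries and is supported on the outer rows and
columns. So it is a sum of $O(n)$ rank one matrices of norm $O(n)$.
\end{itemize}
Lemma \ref{det}, applied to $I+F^{-1}Y+F^{-1}Y'$, now gives
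$$|\det N|\le e^{2\eta km}\,(1+O(n))^{O(n)}\prod_cd(\xi_c).\qedhere$$
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
For each patch $M$, the mean of $\wt_\xi(M)$ over $\xi\in\Gamma^m$ is $1$.
We may therefore choose a random pair $(M,\xi)$ with probability
$p(M)\,2^{-km}\wt_\xi(M)$. Then $M$ has law $p$. By translation invariance of
$\mu$, each $\xi_c$ has law $2^{-k}q$. Consider the random variable
$$R=\frac1{p(M)}\prod_{c=1}^m\frac{q(\xi_c)}{d(\xi_c)}.$$
On the one hand, $\E\log R=H(p)+mD$. On the other hand, by Proposition
\ref{bound} and because $q$ has mean $1$ on $\Gamma$,
$$\E R\le2^{-km}\sum_\xi\prod_c\frac{q(\xi_c)}{d(\xi_c)}\sum_M\wt_\xi(M)
\le Z\,e^{2\eta km+O(n\log n)}.$$
Jensen's inequality $\E\log R\le\log\E R$ and (\ref{deficit}) yield
$$mD\le2\eta km+o(n^2).$$
Divide by $m$ and let $n\to\infty$ to get $D\le2\eta k$. Since $D$ does not
depend on $\eta$, we have $D\le0$, and so $q=d$ on $\Gamma$. Multiplying by
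$s_1\cdots s_k$ and averaging over $\Gamma$ gives $\mu(U_E)=\det G$.

Finally, a measure is determined by its values on cylinder sets, so $\mu$ is
unique.
\end{proof}

\section{Lozenge tilings}\label{lozs}

Lozenge tilings are perfect matchings of the honeycomb graph. As in
\cite{Ken}, label the vertices of each color by $\Z^2$, so that $w$ and $b$
are adjacent when $b-w$ is $(0,0)$, $(1,0)$ or $(0,1)$. Entropy is measured
per point of $\Z^2$. Let $H_{m,n}$ be the quotient of the graph by
$m\Z\times n\Z$, and $\nu_{m,n}$ the uniform measure on its perfect
matchings. The formula and the convergence below are due to Kenyon
\cite{Ken}. Uniqueness was conjectured there, and is known through the work
of Sheffield \cite{Sh}; see also \cite{KOS}.

\begin{thm}\label{lozenge}
Lozenge tilings have exactly one measure of maximal entropy $\nu$. It
satisfies $\nu(U_E)=|\det(\hat f(b_j-w_l))|$, where now
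$f=1/(1+e^{i\theta}+e^{i\phi})$. Moreover $\nu_{m,n}\to\nu$ as
$m,n\to\infty$.
\end{thm}

In the notation of \cite{Ken}, $\hat f(x,y)=P(-x,-y,1)$.

\begin{proof}
Let $K$ be the adjacency matrix, and put $P=\hat f$. The function $1/f$ has
two zeros, and at each its partial derivatives are linearly independent over
$\R$. So $f$ is integrable, and (\ref{inverse}) holds. Both $K$ and $P$ are
real, which replaces (\ref{real}).

Define $W$, $B$ and patches as before; the interior black vertices are now
those labeled by $\{2,\dots,n\}^2$, and (\ref{deficit}) holds for the same
reason. For Lemma \ref{signs}, consider a cycle of length $2\ell$ enclosing
$a$ hexagons and $r$ vertices. Euler's formula gives $\ell-1=2a-r$, so the
two terms again have ratio $(-1)^r$. Any white vertex outside $W$ is joined
to infinity by a zigzag path avoiding $W\cup B$. Hence the enclosed white
vertices are in $W$, the enclosed black vertices are interior, and $r$ is
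even. The rest of the proof of Theorem \ref{main} is unchanged, and gives the
first two assertions.

For the last assertion, suppose by symmetry that $2\le m\le n$, and define
patches using the white vertices labeled by
$\{1,\dots,m\}\times\{1,\dots,n\}$. By submultiplicativity this parallelogram
has at least $e^{mnH_{top}}$ free tilings, so $\log Z\ge mnH_{top}-O(n)$.
Let $A$ be the white-to-black adjacency matrix of $H_{m,n}$, with the sign
reversed on the edges which wrap around in the first coordinate. It is a
normal matrix with eigenvalues $1+z+z'$, where $z^m=-1$ and $(z')^n=1$. The
argument of $z$ differs from $\pm2\pi/3$ by at least $\pi/(3m)$, and
$|1+z+z'|\ge\bigl||1+z|-1\bigr|$. Thus $\|A^{-1}\|=O(m)$.

For admissible $S$, with the columns suitably ordered, $K_S-A$ has $O(n)$
nonzero rows, each of bounded norm. Lemma \ref{det} gives
$|\det K_S|\le e^{O(n\log m)}|\det A|$. Now $|\det A|$ is at most the number
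$Z_{m,n}$ of matchings of $H_{m,n}$. Summing over $S$, we find
$$\log Z_{m,n}\ge mnH_{top}-O(n\log m).$$
By subadditivity of entropy, the marginal of $\nu_{m,n}$ on any fixed
$r\times r$ window has entropy at least $r^2H_{top}-o(1)$. So every weak
limit of the $\nu_{m,n}$ has maximal entropy, and equals $\nu$.
\end{proof}

\section{Values of the coupling function for dominos}\label{values}

We return to (\ref{P}). Shifting both angles by $\pi$ shows that $P(x,y)=0$
for $x+y$ even. Exchanging the angles shows that $P(y,x)=-iP(x,y)$ for $y$
even. It remains to evaluate $P(2r+1,2s)$.

Multiply the numerator and denominator in (\ref{P}) by
$2\cos\theta-2i\cos\phi$. The term with $\cos\phi$ in the numerator is odd
under $\phi\mapsto\phi+\pi$, and so integrates to zero. In the other term,
substitute $\alpha=2\theta+\pi$ and $\beta=2\phi+\pi$. The result is
$$P(2r+1,2s)=\frac{(-1)^{r+s}}4\bigl(a(r+1,s)-a(r,s)\bigr),$$
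where
$$a(r,s)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
\frac{1-\cos r\alpha\cos s\beta}{1-\frac12(\cos\alpha+\cos\beta)}
\,d\alpha\,d\beta$$
is the potential kernel of simple random walk. Its values are classical
\cite[\S15]{Sp}. One has $a(0,0)=0$, $a(1,0)=1$ and
$a(r,r)=\frac4\pi(1+\frac13+\dots+\frac1{2r-1})$, and the others follow
recursively from symmetry and harmonicity away from the origin. They all lie
in $\Q\oplus\frac1\pi\Q$. Hence so does $i^yP(x,y)$ for every $(x,y)$. For
example, $P(1,0)=\frac14$ and $P(1,2)=\frac14-\frac1\pi$, in agreement with
\cite{Ken}.

\end{document}
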